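\documentclass[aos,preprint]{imsart}

\RequirePackage[OT1]{fontenc}
\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers]{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\startlocaldefs
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{A convergent positive series for the normalizing constants of Wishart distributions for graphical models}
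\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{A positive series for $G$-Wishart constants}

\begin{abstract}
Bayesian comparison of Gaussian graphical models requires the normalizing constant of the $G$-Wishart distribution. For a general graph, the exact expressions known for this constant are a formal multiple series involving fractional powers of differential operators, and a multidimensional Fourier integral. We prove that the constant is given by a single convergent factorial series with nonnegative terms, for every graph, every scale matrix and every shape parameter for which it is finite. The coefficients are explicit Gaussian moments that do not depend on the shape parameter, and the truncation error has explicit bounds. As a consequence, we bound the error of Roverato's approximation uniformly in the scale matrix. We also prove that this approximation is exact for all scale matrices if and only if the graph is chordal.
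\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Throughout, $G=(V,E)$ is an undirected graph on $V=\{1,\dots,p\}$, with $p\ge2$. We write $\Sy^p$ for the real symmetric $p\times p$ matrices and $\Sy^p(G)$ for those whose off-diagonal entries vanish outside $E$. The positive definite elements of these spaces form the cones $\Sy^p_{\succ0}$ and $\Sy^p_{\succ0}(G)$. The identity matrix is $\Id_p$, and $|K|$ is the determinant of $K$.

The \emph{Gaussian graphical model} of $G$, which originates with Dempster \cite{Dempster}, consists of the normal distributions whose inverse covariance matrix $K$ lies in $\Sy^p_{\succ0}(G)$. Its conjugate prior was constructed by Dawid and Lauritzen \cite{DL} for chordal graphs and by Roverato \cite{Roverato} in general, and is now called the \emph{$G$-Wishart distribution}. In the parametrization of Uhler, Lenkoski and Richards \cite{ULR}, its normalizing constant is
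\[
I_G(\delta,D)=\int_{\Sy^p_{\succ0}(G)}|K|^{\delta}\exp(-\tr(KD))\dd K,\qquad D\in\Sy^p_{\succ0},
\]
where $\mathrm{d}K$ is Lebesgue measure in the $p+|E|$ free entries of $K$. The constant for the customary density $|K|^{(\delta-2)/2}\exp(-\frac12\tr(KD))$ is $2^{p\delta/2+|E|}I_G(\frac12(\delta-2),D)$.

If $G$ is chordal, then $I_G(\delta,D)$ is a finite product of gamma functions and powers of minors of $D$ \cite{DL}. For other graphs it has mostly been estimated, by Monte Carlo integration \cite{AKM}, by Laplace's method \cite{LD}, or through approximate ratios \cite{MML}. The first exact representation for general graphs is the main result of \cite[Theorem~3.3]{ULR}. It removes one clique at a time. Each removal introduces a multiple infinite series, together with negative and fractional powers of a determinant of differential operators, defined by analytic continuation. The representation comes without a convergence theorem or a remainder estimate.

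Wong, Moffa and Kuipers \cite{WMK1} later wrote $I_G(\delta,D)$ as a Fourier integral, with one variable for each edge that is added to make $G$ chordal. This gives a one-dimensional integral when a single edge suffices, closed forms for further graphs when $D=\Id_p$, and a Monte Carlo scheme in general. In \cite{WMK2} they showed that a formula conjectured by Roverato \cite{Roverato} for $I_G(\delta,D)/I_G(\delta,\Id_p)$ is false in general. They identified it as a saddle-point approximation for large $\delta$, and derived the first correction term by a formal expansion. Recent accounts of the problem are given in \cite{CGIK,GT}.

In this paper we prove that, for every graph $G$ and with $m=p+|E|-1$,
\begin{equation}
\label{eq:intro}
I_G(\delta,D)=\gamma_G(\delta)\,|\hD|^{-\delta}\,|H|^{-1/2}\sum_{n=0}^\infty\frac{a_n(G,D)}{(\delta+1+\frac12m)_n},\qquad\delta>-1.
\end{equation}
Here $(x)_n=x(x+1)\cdots(x+n-1)$, the factor $\gamma_G(\delta)$ is an explicit quotient of gamma functions, $\hD$ is the usual positive definite completion of $D$, and $H$ is a rescaled Isserlis matrix. The series converges wherever the integral does. Each $a_n(G,D)$ is the expectation of an explicit polynomial in Gaussian variables, and so is a rational function of the entries of $\hD$. Each $a_n(G,D)$ is also \emph{nonnegative}. The partial sums therefore increase to $I_G(\delta,D)$, and we supply matching upper bounds. Thus one series of numbers replaces the nested operator series of \cite{ULR}, and the saddle-point expansion begun in \cite{WMK2} is completed to all orders in a form that converges. We know of no earlier series for general graphs that has been proved to converge.

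The proof rests on the fact that the determinant has only real zeros along each line through $\hD^{-1}$. A suitable inverse of its restriction to such a line is therefore a Pick function. The conformal map behind this belongs to the classical theory of comb functions \cite{EY}, and inverse branches of polynomials and of the gamma function were studied as Pick functions by Uchiyama \cite{Uchiyama} and Pedersen \cite{Pedersen}. We combine it with Lagrange inversion and a Dirichlet average \cite{Carlson}. The resulting positivity is an instance of Hunter's theorem on complete symmetric polynomials of even degree \cite{Hunter}. Factorial series are a classical means of summing asymptotic expansions \cite{Norlund}; the point here is that, for this integral, the series always converges and has no negative terms.

Section~\ref{sec:identity} develops the series for a slice of the positive definite cone and applies it to $D=\Id_p$. Section~\ref{sec:general} treats arbitrary $D$. It contains the main result, Theorem~\ref{thm:main}, and it determines in Theorem~\ref{thm:chordal} all graphs for which Roverato's formula holds. Section~\ref{sec:discussion} comments on extensions and limitations.

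\section{A series for the normalizing constant \texorpdfstring{$I_G(\delta,\Id_p)$}{with identity scale}}
\label{sec:identity}

We first prove a fact about polynomials in one variable, and then average it over directions to integrate a power of the determinant. The graph enters only in Section~\ref{sec:graphs}.

\subsection{Polynomials with real zeros}

Let $\Hp$ be the open upper half-plane. We use the following form of the Nevanlinna--Loewner representation \cite[Section~V.4]{Bhatia}. Let $\rho$ be real analytic on $(-1,1)$, with $\rho(0)=0$ and $\rho'(0)=1$, and suppose that $\rho$ has an analytic continuation that maps $\Hp$ into $\Hp$. Then there is a unique probability measure $\mu$ on $[-1,1]$ such that
\begin{equation}
\label{eq:pick}
\rho(y)=\int_{-1}^1\frac{y}{1-xy}\dd\mu(x),\qquad -1<y<1.
\end{equation}

\begin{prop}
\label{prop:pick}
Let $\lambda_1,\dots,\lambda_p$ be real numbers with $\sum\lambda_j=0$ and $\sum\lambda_j^2=2$. Let $P(r)=\prod_j(1+r\lambda_j)$, and let $r_-<0<r_+$ be the zeros of $P$ nearest to the origin on either side. Then
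\[
y(r)=r\,\big((1-P(r))/r^2\big)^{1/2}
\]
is an increasing bijection from $(r_-,r_+)$ onto $(-1,1)$. Its inverse $\rho$ has the form \eqref{eq:pick}, and the mean of $\mu$ is $\frac16\sum\lambda_j^3$.
\end{prop}

\begin{proof}
On $(r_-,r_+)$ the function $\log P$ is strictly concave, and
\[
P(r)=1-r^2+\tfrac13\Big(\sum\lambda_j^3\Big)r^3+O(r^4).
\]
Hence the polynomial $(1-P(r))/r^2$ is positive on this interval, and $y$ is analytic there. From $y'(0)=1$ and $2yy'=-P'$ we get $y'>0$. So $\rho$ is analytic on $(-1,1)$, $\rho'>0$, and $\rho(y)=y+\frac16(\sum\lambda_j^3)y^2+O(y^3)$. The statement about the mean will thus follow from \eqref{eq:pick}, and it remains to continue $\rho$ to $\Hp$.

For $r\in\Hp$ put $\phi(r)=\sum_j\Log(1+r\lambda_j)$, with principal logarithms. Then
\[
\im\phi'(r)=-\im r\,\sum_j\frac{\lambda_j^2}{|1+r\lambda_j|^2}<0.
\]
A difference quotient of $\phi$ is an average of $\phi'$ over a segment in $\Hp$, so $\phi$ is injective. We claim that the open set $\phi(\Hp)$ contains the connected set
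\[
\Pi=\{s:|\im s|<\pi\}\setminus(-\infty,0].
\]
The two sets meet, because $\phi(i\epsilon)=\epsilon^2+O(\epsilon^3)$ as $\epsilon\downarrow0$. It suffices to show that their intersection is closed in $\Pi$.

Suppose that $r_k\in\Hp$ and $\phi(r_k)\to s\in\Pi$. Then $P(r_k)\to e^s$, so the $r_k$ are bounded, and a subsequence converges to a point $r$ with $\im r\ge0$ and $P(r)\ne0$. If $r\in(r_-,r_+)$, then $s=\log P(r)\le0$, which is excluded. If $r$ is real and $r>r_+$, then at least one factor $1+r\lambda_j$ is negative, and all negative factors have $\lambda_j<0$. For these factors the argument of $1+r_k\lambda_j$ tends to $-\pi$, and for the others it tends to $0$. Hence $\im s\le-\pi$, which is excluded. In the same way, $r<r_-$ gives $\im s\ge\pi$. Therefore $r\in\Hp$ and $s=\phi(r)$, and the claim follows.

If $y\in\Hp$, then $1-y^2\notin(-\infty,1]$, so $\Log(1-y^2)\in\Pi$. Thus
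\[
\tilde\rho(y)=\phi^{-1}\big(\Log(1-y^2)\big)
\]
is an analytic map of $\Hp$ into $\Hp$. On a small disc centered at any $y_0\in(-1,1)$, the function $\rho$ is analytic and satisfies $\sum_j\Log(1+\rho(y)\lambda_j)=\Log(1-y^2)$. Since $\rho'(y_0)>0$, it maps the upper half of such a disc into $\Hp$. By the injectivity of $\phi$, we have $\rho=\tilde\rho$ on that half-disc. So $\tilde\rho$ is the required continuation.
\end{proof}

\subsection{Integrals over slices of the positive definite cone}

For a $p\times p$ matrix $X$, let $\sigma_j(X)$ be the sum of its principal minors of order $j$, so that $|\Id_p+rX|=\sum_j\sigma_j(X)r^j$. Define
\begin{equation}
\label{eq:Phi}
\Phi_n(X)=\sum_{k_3+2k_4+\cdots+(p-2)k_p=2n}\ \prod_{j=3}^p\frac{\sigma_j(X)^{k_j}}{k_j!},
\end{equation}
the sum being over nonnegative integers. Equivalently, $\Phi_n$ is the coefficient of $z^{2n}$ in $\exp(\sum_{j\ge3}z^{j-2}\sigma_j)$. It is a polynomial of degree at most $6n$. We have $\Phi_0=1$ and, with $\sigma_j=0$ for $j>p$,
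\[
\Phi_1=\sigma_4+\tfrac12\sigma_3^2,\qquad
\Phi_2=\sigma_6+\sigma_3\sigma_5+\tfrac12\sigma_4^2+\tfrac12\sigma_3^2\sigma_4+\tfrac1{24}\sigma_3^4.
\]

We give $\Sy^p$ the Euclidean norm $\|X\|^2=\frac12\tr(X^2)$. Let $\cL\subset\Sy^p$ be a linear space of matrices of trace zero, of dimension $m\ge1$, with Euclidean volume element $\mathrm{d}X$. Put $\Omega=\{X\in\cL:\Id_p+X\succ0\}$ and
\begin{equation}
\label{eq:an}
a_n=\pi^{-m/2}\int_{\cL}\Phi_n(X)\,e^{-\|X\|^2}\dd X,\qquad
F(\delta)=\sum_{n=0}^\infty\frac{a_n}{(\delta+1+\frac12m)_n}.
\end{equation}

\begin{thm}
\label{thm:slice}
There is a random variable $\xi$ with values in $[-1,1]$ such that
\begin{equation}
\label{eq:moments}
a_n=\frac{(m)_{2n}\,(1+\frac12m)_n}{(2n)!}\;\Ex\,\xi^{2n},\qquad n\ge0.
\end{equation}
In particular, $a_0=1$ and $a_n\ge0$. For real $\delta>-1$,
\begin{equation}
\label{eq:slice}
\int_\Omega|\Id_p+X|^\delta\dd X=\frac{\pi^{m/2}\,\Gamma(\delta+1)}{\Gamma(\delta+1+\frac12m)}\,F(\delta),
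\end{equation}
where the two sides may be infinite together. If they are finite at $\delta=\eta$, then \eqref{eq:slice} holds, with absolute convergence, for all complex $\delta$ with $\re\delta\ge\eta$.
\end{thm}

\begin{proof}
Let $U$ be uniform on the unit sphere of $\cL$. Its eigenvalues satisfy the hypotheses of Proposition~\ref{prop:pick}, with $P(r)=|\Id_p+rU|$. Let $\rho_U$ and $\mu_U$ be the corresponding function and measure. The moments of $\mu_U$ are Taylor coefficients of $\rho_U$, hence polynomials in $U$, so $\mu_U$ is weakly continuous in $U$.

For $0\le y<1$, the set $\Omega_y=\{X\in\Omega:|\Id_p+X|\ge1-y^2\}$ meets the ray through $U$ in the segment $\{rU:0\le r\le\rho_U(y)\}$. Polar coordinates give
\begin{equation}
\label{eq:volume}
\vol(\Omega_y)=\omega_m\,y^m g(y),\qquad g(y)=\Ex\big(\rho_U(y)/y\big)^m,
\end{equation}
where $\omega_m=\pi^{m/2}/\Gamma(1+\frac12m)$ is the volume of the unit ball. The same formula defines $g$ on all of $(-1,1)$.

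We first show that $g$ has nonnegative Taylor coefficients. Given $U$, let $x_1,\dots,x_m$ be independent with law $\mu_U$. Let $(w_1,\dots,w_m)$ be independent of these and uniform on the probability simplex, and put $\xi=\sum w_ix_i\in[-1,1]$. The moments of the weights are $\Ex\prod w_i^{l_i}=\prod l_i!\,/(m)_{l_1+\cdots+l_m}$. Expansion in powers of $y$ therefore shows that the average of $(1-\xi y)^{-m}$ over the weights is $\prod_i(1-x_iy)^{-1}$. By \eqref{eq:pick},
\begin{equation}
\label{eq:g}
g(y)=\Ex\,(1-\xi y)^{-m},\qquad -1<y<1.
\end{equation}
Since $\rho_{-U}(y)=-\rho_U(-y)$, and $-U$ has the same law as $U$, the function $g$ is even. Hence
\begin{equation}
\label{eq:cn}
g(y)=\sum_{n=0}^\infty c_ny^{2n},\qquad c_n=\frac{(m)_{2n}}{(2n)!}\,\Ex\,\xi^{2n}\ge0.
\end{equation}

Next we compute $c_n$ in a second way. The function $\rho_U$ is the inverse of
\[
r\mapsto r\Big(1-\sum_{j\ge3}\sigma_j(U)r^{j-2}\Big)^{1/2}.
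\]
Write $[y^l]$ for the coefficient of $y^l$. By the Lagrange inversion formula and the multinomial theorem,
\begin{align*}
[y^{m+2n}]\,\rho_U(y)^m
&=\frac{m}{m+2n}\,[r^{2n}]\Big(1-\sum_{j\ge3}\sigma_j(U)r^{j-2}\Big)^{-(m/2+n)}\\
&=\frac{m}{m+2n}\sum\,(\tfrac12m+n)_k\prod_{j=3}^p\frac{\sigma_j(U)^{k_j}}{k_j!},
\end{align*}
where the sum is as in \eqref{eq:Phi} and $k=k_3+\cdots+k_p$. The expectation of the left side is $c_n$. The product on the right is homogeneous in $U$ of degree $\sum jk_j=2n+2k$. Under the Gaussian density in \eqref{eq:an}, the direction of $X$ is uniform and independent of $\|X\|$, and
\[
\Ex\|X\|^{2n+2k}=(\tfrac12m)_{n+k}=(\tfrac12m)_n\,(\tfrac12m+n)_k.
\]
It follows that
\[
c_n=\frac{m}{m+2n}\cdot\frac{a_n}{(\frac12m)_n}=\frac{a_n}{(1+\frac12m)_n}.
\]
Together with \eqref{eq:cn}, this proves \eqref{eq:moments}.

Finally, consider the image of the volume on $\Omega$ under the map $X\mapsto u=1-|\Id_p+X|\in[0,1)$. By \eqref{eq:volume}, its distribution function is $\omega_m\sum c_nu^{m/2+n}$. All terms are nonnegative, so Tonelli's theorem gives
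\begin{align*}
\int_\Omega|\Id_p+X|^\delta\dd X
&=\omega_m\sum_{n=0}^\infty c_n(\tfrac12m+n)\int_0^1(1-u)^\delta u^{m/2+n-1}\dd u\\
&=\pi^{m/2}\,\Gamma(\delta+1)\sum_{n=0}^\infty\frac{a_n}{\Gamma(\delta+1+\frac12m+n)}.
\end{align*}
This is \eqref{eq:slice}. For complex $\delta$ the same computation is justified by dominated convergence, since $|(1-u)^\delta|\le(1-u)^\eta$.
\end{proof}

Let $R_M(\delta)$ be the sum of the terms of $F(\delta)$ with $n\ge M$. Positivity allows us to bound this remainder by the value of $F$ at any smaller argument.

\begin{prop}
\label{prop:bounds}
Let $\kappa=2(m+3)^2$.
\begin{enumerate}
\item[(i)] If $-1<\eta\le\delta$, then $R_M(\delta)\le F(\eta)\,(\eta+1+\frac12m)_M/(\delta+1+\frac12m)_M$.
\item[(ii)] $F(0)\le\binom p2^{m/2}$.
\item[(iii)] If $\delta>4m$, then $0\le\log F(\delta)\le 2m(m+2)/(\delta-4m)$.
\item[(iv)] If $\delta\ge\kappa$, then $R_M(\delta)\le e\,(\kappa)_M/(\delta)_M$.
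\end{enumerate}
\end{prop}

\begin{proof}
Part (i) holds because $a_n\ge0$ and $(\eta+1+\frac12m)_n/(\delta+1+\frac12m)_n$ is nonincreasing in $n$. For (ii), note that $F(0)=\vol(\Omega)/\omega_m$. If $X\in\Omega$, then $p+\tr(X^2)=\tr((\Id_p+X)^2)\le p^2$, so $\|X\|^2\le\binom p2$.

For (iii), we first prove that the function $g$ in \eqref{eq:volume} satisfies
\begin{equation}
\label{eq:gbound}
g(y)\le(1-y^2)^{-4m},\qquad0\le y<1.
\end{equation}
If $y\ge\frac12$, then $1+y\le2\le(1-y^2)^{-3}$, and \eqref{eq:gbound} follows from the bound $g(y)\le(1-y)^{-m}$ given by \eqref{eq:g}.

Now let $y\le\frac12$, and let $f(U)=\frac16\tr(U^3)$ be the mean of $\mu_U$. For $|x|\le1$ we have $(1-xy)^{-1}\le1+xy+2y^2$. Hence $\rho_U(y)/y\le\exp(yf(U)+2y^2)$, and
\[
g(y)\le e^{2my^2}\,\Ex\,e^{myf(U)}.
\]
The function $f$ is odd, so $\Ex f(U)=0$, and $|f|\le1$. If $m\le4$, Hoeffding's lemma gives $\Ex e^{myf}\le e^{m^2y^2/2}\le e^{2my^2}$. If $m\ge5$, we use concentration on the unit sphere of $\R^m$: a function $f$ with mean zero and gradient bounded by $L$ satisfies
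\[
\Ex\,e^{\tau f}\le\exp\Big(\frac{\tau^2L^2}{2(m-2)}\Big),\qquad\tau\in\R;
\]
see \cite[Chapters~2 and~5]{Ledoux}. The gradient of our $f$ is an orthogonal projection of $U^2$, and $\|U^2\|^2=\frac12\tr(U^4)\le2$. Taking $L^2=2$, we again obtain $\Ex e^{myf}\le e^{2my^2}$. In both cases $g(y)\le e^{4my^2}$, which implies \eqref{eq:gbound}.

Let $Y\ge0$ be such that $Y^2$ has the beta distribution with parameters $1+\frac12m$ and $\delta$. Then $\Ex Y^{2n}=(1+\frac12m)_n/(\delta+1+\frac12m)_n$, so $F(\delta)=\Ex\,g(Y)$. By \eqref{eq:gbound},
\[
1\le F(\delta)\le\Ex\,(1-Y^2)^{-4m}=\prod_{j=1}^{4m}\Big(1+\frac{1+\frac12m}{\delta-j}\Big)\le\exp\Big(\frac{2m(m+2)}{\delta-4m}\Big).
\]
This proves (iii). For (iv), take $\eta=\kappa-1-\frac12m$. Then $\eta-4m\ge2m(m+2)$, so $F(\eta)\le e$ by (iii), and we apply (i).
\end{proof}

\subsection{The identity scale matrix}
\label{sec:graphs}

We begin by recording the range of $\delta$ and an upper bound. Both are standard consequences of the Cholesky parametrization in \cite{AKM,Roverato}.

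\begin{prop}
\label{prop:range}
For real $\delta$, the integral $I_G(\delta,D)$ is finite if and only if $\delta>-1$. In that case it is at most
\[
\bar I_G(\delta,D)=\lambda_{\min}(D)^{-(p\delta+p+|E|)}\,\pi^{|E|/2}\prod_{i=1}^p\Gamma(\delta+1+\tfrac12\nu_i),
\]
where $\lambda_{\min}(D)$ is the least eigenvalue of $D$, and $\nu_i$ is the number of neighbors $j$ of $i$ with $j<i$.
\end{prop}

\begin{proof}
Since $\tr(KD)\ge\lambda_{\min}(D)\tr(K)$, rescaling $K$ reduces the bound to the case $D=\Id_p$. Write $K=AA^T$, with $A$ upper triangular and $A_{ii}=\sqrt{t_i}$. The variables $t_i>0$ and $A_{ij}\in\R$, for edges $ij$ with $i<j$, are free coordinates on $\Sy^p_{\succ0}(G)$, and the Jacobian is $\prod t_i^{\nu_i/2}$ \cite[Theorem~2.2]{ULR}. We have $|K|=\prod t_i$ and $\tr(K)\ge\sum t_i+\sum_{ij\in E}A_{ij}^2$, and integration gives the bound. If $\delta\le-1$, then already the integral over $k_{11}$ diverges, because $|K|$ is an affine function of $k_{11}$ that vanishes at the lower limit.
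\end{proof}

\begin{thm}
\label{thm:identity}
Suppose that $E$ is not empty. Let $X$ be the symmetric random matrix with independent $\mathcal N(0,\frac12)$ entries on the edges of $G$ and zeros elsewhere, and let $b_n=\Ex\,\Phi_n(X)$. The $b_n$ are nonnegative rational numbers, and for $\re\delta>-1$,
\[
I_G(\delta,\Id_p)=\frac{\pi^{|E|/2}\,\Gamma(\delta+1)}{\Gamma(\delta+1+\frac12|E|)}\prod_{i=1}^p\Gamma\big(\delta+1+\tfrac12\deg(i)\big)\sum_{n=0}^\infty\frac{b_n}{(\delta+1+\frac12|E|)_n}.
\]
The series converges absolutely, and Proposition~\ref{prop:bounds} applies to it with $m=|E|$.
\end{thm}

\begin{proof}
Let $\cL$ consist of the matrices in $\Sy^p(G)$ with zero diagonal, so that $\|X\|^2=\sum_{ij\in E}x_{ij}^2$. Substitute $k_{ij}=(k_{ii}k_{jj})^{1/2}x_{ij}$ for $ij\in E$. The Jacobian is $\prod k_{ii}^{\deg(i)/2}$, and $|K|=|\Id_p+X|\prod k_{ii}$. Integration over the $k_{ii}$ gives the product of gamma functions and leaves the integral in \eqref{eq:slice}, which converges by Proposition~\ref{prop:range}. The $b_n$ are rational because the coefficients of $\Phi_n$ and the moments of $\mathcal N(0,\frac12)$ are rational.
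\end{proof}

\begin{example}
\label{ex:identity}
Expanding $\sigma_3$ and $\sigma_4$ shows that, for any graph, $4b_1$ is the number of triangles plus the number of pairs of disjoint edges.

For the four-cycle, $\sigma_3=0$ and $\sigma_4=|Z|^2$, where $Z$ is the $2\times2$ off-diagonal block of $X$. Since $|Z|^2$ is a product of independent gamma variables with shapes $1$ and $\frac12$, we get $b_n=\Ex|Z|^{2n}/n!=(\frac12)_n$. By Gauss's summation theorem the series equals $(\delta+2)/(\delta+\frac32)$. Hence $I_G(\delta,\Id_4)=\pi^2\,\Gamma(\delta+1)\Gamma(\delta+2)^3/(\delta+\frac32)$, as in \cite[Proposition~2.1]{ULR}.

The running example of \cite{ULR} is the graph $G_5$ with edges $12$, $14$, $15$, $23$, $34$, $35$, $45$. It has two triangles and eight pairs of disjoint edges, so $b_1=\frac52$. The five terms of $\Phi_2$ give $b_2=0-\frac12+\frac{23}4+\frac94+\frac34=\frac{33}4$. The closed form found in \cite{ULR} requires the series to equal
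\[
\frac{(\delta+\frac52)(\delta+\frac72)}{(\delta+\frac32)(\delta+2)}=\sum_{n=0}^\infty\frac{2\,(2)_n-(\frac32)_n}{(\delta+\frac92)_n},
\]
which agrees with these values.
\end{example}

\section{A series for \texorpdfstring{$I_G(\delta,D)$}{the normalizing constant} for general graphs}
\label{sec:general}

For general $D$, we cut the cone with a hyperplane on which $\tr(KD)$ is constant, and expand about the point of that slice where $|K|$ is largest. From now on,
\[
N=p+|E|,\qquad m=N-1,\qquad\kappa=2(m+3)^2.
\]

\subsection{Some results on positive definite completions}

For each $D\in\Sy^p_{\succ0}$ there is a unique $\hD\in\Sy^p_{\succ0}$ that agrees with $D$ on the diagonal and on $E$ and satisfies $\hD^{-1}\in\Sy^p(G)$ \cite{Dempster,GJSW}. Its inverse is the maximum likelihood estimate of $K$ when $D$ is the sample covariance matrix. Clearly $\tr(KD)=\tr(K\hD)$ for $K\in\Sy^p(G)$.

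Let $\alpha$ and $\beta$ range over the $N$ vertices and edges of $G$. Let $J_\alpha$ be the symmetric matrix with ones in the position or positions belonging to $\alpha$ and zeros elsewhere, and write $\hD^{-1}=\sum\hat k_\alpha J_\alpha$. Define the $N\times N$ matrices
\begin{equation}
\label{eq:H}
H=H(D)=\Big(\tfrac12\tr(J_\alpha\hD J_\beta\hD)\Big)_{\alpha,\beta},\qquad
\Psi=\tfrac12H^{-1}-\tfrac1p\,\hat k\hat k^T.
\end{equation}
The matrix $H$ is obtained from the Isserlis matrix of $\hD$ used in \cite{Roverato,WMK2} by halving the rows and columns that belong to vertices. We shall see that $\Psi$ is positive semidefinite. Let $w\sim\mathcal N_N(0,\Psi)$ and $W=\sum w_\alpha J_\alpha$, and put
\begin{equation}
\label{eq:aGD}
a_n(G,D)=\Ex\,\Phi_n(\hD W)
=\sum_{l=0}^{3n}\frac1{2^l\,l!}\Big(\sum_{\alpha,\beta}\Psi_{\alpha\beta}\frac{\partial^2}{\partial w_\alpha\partial w_\beta}\Big)^{l}\Phi_n(\hD W)\bigg|_{w=0}.
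\end{equation}
The second expression is Isserlis' formula for the Gaussian expectation of a polynomial of degree at most $6n$. It is a finite sum, and it shows that $a_n(G,D)$ is a rational function of the entries of $\hD$ with rational coefficients.

\subsection{The normalizing constant for an arbitrary graph}

Set
\[
\gamma_G(\delta)=\frac{\pi^{m/2}\;\Gamma(p\delta+m+1)\;\Gamma(\delta+1)}{\sqrt2\;p^{\,p\delta+m+1/2}\;\Gamma(\delta+1+\frac12m)}.
\]
We can now state the main result.

\begin{thm}
\label{thm:main}
Let $G$ be any graph, let $D\in\Sy^p_{\succ0}$, and let $\re\delta>-1$. Then
\begin{equation}
\label{eq:main}
I_G(\delta,D)=\gamma_G(\delta)\,|\hD|^{-\delta}\,|H|^{-1/2}\sum_{n=0}^\infty\frac{a_n(G,D)}{(\delta+1+\frac12m)_n},
\end{equation}
and the series converges absolutely. Its coefficients have the form \eqref{eq:moments}; in particular $a_0(G,D)=1$ and $a_n(G,D)\ge0$.

For real $\delta$ and $M\ge1$, let $I^{(M)}$ be the right side of \eqref{eq:main} with the sum restricted to $n<M$. Then
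\[
I^{(M)}\le I_G(\delta,D)\le(1+\epsilon_M)\,I^{(M)},
\]
where $\epsilon_M$ may be taken to be any of the following:
\begin{align}
&\frac{|\hD|^{\eta}\,|H|^{1/2}\,\bar I_G(\eta,D)}{\gamma_G(\eta)}\cdot\frac{(\eta+1+\frac12m)_M}{(\delta+1+\frac12m)_M}&&\text{if }-1<\eta\le\delta,\label{eq:err1}\\
&\binom p2^{m/2}\,\frac{(1+\frac12m)_M}{(\delta+1+\frac12m)_M}&&\text{if }\delta\ge0,\label{eq:err2}\\
&e\,\frac{(\kappa)_M}{(\delta)_M}&&\text{if }\delta\ge\kappa.\label{eq:err3}
\end{align}
\end{thm}

By Proposition~\ref{prop:range}, the theorem covers every real $\delta$ for which the $G$-Wishart distribution exists. For fixed $\delta$, the bound \eqref{eq:err1} shows that the error is $O(M^{-\theta})$ for every $\theta<\delta+1$. The other two bounds do not involve $D$, and they involve $G$ only through its numbers of vertices and edges. For fixed $M$, the last one is $O(\delta^{-M})$. So the convergent series \eqref{eq:main} is also an asymptotic expansion as $\delta\to\infty$, uniformly in $D$.

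In our notation, the value that Roverato \cite{Roverato} conjectured for $I_G(\delta,D)$ is
\[
I^{\rm R}_G(\delta,D)=I_G(\delta,\Id_p)\,|\hD|^{-\delta}\,\big(|H(\Id_p)|/|H(D)|\big)^{1/2}.
\]

\begin{cor}
\label{cor:roverato}
For every graph $G$, every $D\in\Sy^p_{\succ0}$ and every $\delta>4m$,
\[
\big|\log I_G(\delta,D)-\log I^{\rm R}_G(\delta,D)\big|\le\frac{2m(m+2)}{\delta-4m}.
\]
\end{cor}

In a posterior distribution, $\delta$ is about half the sample size. The next corollary concerns that setting, and allows the error to be arbitrarily small.

\begin{cor}
\label{cor:algorithm}
Let $0<c\le1$, $0<\epsilon<1$ and $\delta\ge\kappa N^c$. Given $G$, $\hD$ and $\delta$, the sum of the series in \eqref{eq:main} can be computed deterministically, to relative error $\epsilon$, with $(N/\epsilon)^{O(1/c)}$ arithmetic operations.
\end{cor}

\begin{example}
\label{ex:general}
The matrix $\hD W$ has trace zero, so Newton's identities give, for every $G$ and $D$,
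\[
a_1(G,D)=\tfrac18m(m+2)-\tfrac14\,\Ex\tr\big((\hD W)^4\big)+\tfrac1{18}\,\Ex\big[\tr\big((\hD W)^3\big)\big]^2.
\]
By \eqref{eq:err3},
\[
\log\frac{I_G(\delta,D)}{I_G^{\rm R}(\delta,D)}=\frac{a_1(G,D)-a_1(G,\Id_p)}{\delta}+O(\delta^{-2})
\]
uniformly in $D$. This is a rigorous form of the first-order correction in \cite{WMK2}.

The exponent $\delta+1$ in the rate of convergence cannot be improved in general. Take $p=3$, no edges and $D=\Id_3$, so that $m=2$. In polar coordinates $(r,\varphi)$ on the plane of traceless diagonal matrices, $\sigma_3=\frac{2}{3\sqrt3}r^3\cos3\varphi$. Hence $a_n=\Ex\,\sigma_3^{2n}/(2n)!=(\frac13)_n(\frac23)_n/n!$. The $n$th term of the series has exact order $n^{-\delta-2}$, and the remainder has exact order $M^{-\delta-1}$. Gauss's summation and multiplication theorems reduce \eqref{eq:main} to the correct value $\Gamma(\delta+1)^3$.
\end{example}

We turn to the proofs of the theorem and its corollaries.

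\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $K\mapsto Y=\hD^{1/2}K\hD^{1/2}$ carries $\Sy^p(G)$ onto an $N$-dimensional subspace $\mathcal M$ of $\Sy^p$. If $K=\sum k_\alpha J_\alpha$, then $\|Y\|^2=k^THk$. So $H$ is positive definite, and the Euclidean volume element of $\mathcal M$ is $\mathrm{d}Y=|H|^{1/2}\dd K$. Moreover,
\[
|K|=|Y|/|\hD|,\qquad\tr(KD)=\tr(Y).
\]
Because $\hD^{-1}\in\Sy^p(G)$, the space $\mathcal M$ contains $\Id_p$. It is therefore the orthogonal sum of $\R\,\Id_p$ and the $m$-dimensional space $\cL=\{X\in\mathcal M:\tr(X)=0\}$.

Each positive definite $Y\in\mathcal M$ is uniquely of the form $s(\Id_p+X)$, with $s>0$ and $X\in\Omega$. Since $\|\Id_p\|^2=p/2$, we have $\mathrm{d}Y=(p/2)^{1/2}s^m\dd s\dd X$. Thus
\[
I_G(\delta,D)=|\hD|^{-\delta}|H|^{-1/2}\Big(\frac p2\Big)^{1/2}\int_0^\infty s^{p\delta+m}e^{-ps}\dd s\int_\Omega|\Id_p+X|^\delta\dd X.
\]
The first integral equals $\Gamma(p\delta+m+1)\,p^{-(p\delta+m+1)}$; note that $p\delta+m+1$ has positive real part, since $m+1\ge p$. By Proposition~\ref{prop:range}, the second integral is finite for all real $\delta>-1$. Theorem~\ref{thm:slice} now gives
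\begin{equation}
\label{eq:IF}
I_G(\delta,D)=\gamma_G(\delta)\,|\hD|^{-\delta}\,|H|^{-1/2}\,F(\delta),\qquad\re\delta>-1,
\end{equation}
where $F$ is the series \eqref{eq:an} for this space $\cL$.

We must identify its coefficients with \eqref{eq:aGD}. Let $Y$ have density proportional to $e^{-\|Y\|^2}$ on $\mathcal M$, so that its coordinate vector $k$ has covariance matrix $\frac12H^{-1}$. Write $Y=\zeta\,\Id_p+X$ with $X\in\cL$. Then $\zeta\sim\mathcal N(0,1/p)$ is independent of $X$, and $X$ has the Gaussian density in \eqref{eq:an}. The coordinate vector of $\Id_p$ is $\hat k$, so that of $X$ has covariance matrix $\frac12H^{-1}-\frac1p\hat k\hat k^T=\Psi$. Hence $X$ is distributed as $\hD^{1/2}W\hD^{1/2}$. This matrix is similar to $\hD W$, and so $a_n=a_n(G,D)$.

Finally, every partial sum of $F(\delta)$ is at least $1$. Therefore
\[
0\le I_G(\delta,D)/I^{(M)}-1\le R_M(\delta).
\]
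The bound \eqref{eq:err1} follows from Proposition~\ref{prop:bounds}(i), where $F(\eta)$ is estimated by means of \eqref{eq:IF} and Proposition~\ref{prop:range}. The bound \eqref{eq:err2} follows from parts (i) and (ii) of Proposition~\ref{prop:bounds}, and \eqref{eq:err3} follows from part (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roverato}]
By \eqref{eq:IF}, the ratio $I_G(\delta,D)/I^{\rm R}_G(\delta,D)$ is the quotient of the values of $F(\delta)$ for $D$ and for $\Id_p$. By Proposition~\ref{prop:bounds}(iii), the logarithms of both values lie in $[0,\,2m(m+2)/(\delta-4m)]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
We claim that, for all integers $j\ge0$,
\[
\frac{\delta+j}{\kappa+j}\ge\Big(1+\frac N{j+1}\Big)^{c/4}.
\]
If $j\le\kappa$, the left side is at least $\frac12(N^c+1)\ge N^{c/2}\ge(1+N)^{c/4}$, since $N\ge2$. If $j>\kappa$, then, because $\kappa\ge2N^2$, it is at least
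\[
1+\frac{\kappa(N^c-1)}{2j}\ge1+\frac{cN^2\log N}{j}\ge1+\frac{cN}{4(j+1)},
\]
and Bernoulli's inequality completes the proof of the claim. Multiplying over $j<M$ and using \eqref{eq:err3}, we obtain $\epsilon_M\le e\binom{N+M}{N}^{-c/4}$. Let $M$ be the least integer with $\binom{N+M}N\ge(e/\epsilon)^{4/c}$. Then $\epsilon_M\le\epsilon$, and minimality gives $\binom{N+M}N\le(N+1)(e/\epsilon)^{4/c}$.

It remains to compute $a_0,\dots,a_{M-1}$. The polynomials $\sigma_j(\hD W)$ with $j\le2M$ are obtained from Newton's identities. The coefficients $f_l$ of $z^l$ in $\exp(\sum_{j\ge3}z^{j-2}\sigma_j)$ are obtained from $f_0=1$ and
\[
lf_l=\sum_{j=3}^{l+2}(j-2)\,\sigma_jf_{l-j+2},
\]
and $\Phi_n=f_{2n}$. The Gaussian moments of monomials are obtained from the recursion $\Ex[w_\alpha f]=\sum_\beta\Psi_{\alpha\beta}\,\Ex[\partial f/\partial w_\beta]$. Every polynomial that occurs has $N$ variables and degree at most $6M$. The number of operations is therefore polynomial in $\binom{N+6M}N\le\binom{N+M}N^6$.
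\end{proof}

\subsection{Dependence on the scale matrix}

By Theorem~\ref{thm:main}, Roverato's conjecture for a graph $G$ states that the sum of the series in \eqref{eq:main} does not depend on $D$. This is true for chordal graphs \cite{Roverato}, and it fails for the four-cycle \cite{WMK2}. We show that it fails for every non-chordal graph, at every value of $\delta$.

\begin{thm}
\label{thm:chordal}
Let $\delta>-1$, let $uv\in E$, and put $D_t=\Id_p+tJ_{uv}$ with $0<|t|<1$. Then $I_G(\delta,D_t)\ge I^{\rm R}_G(\delta,D_t)$. The inequality is strict if $uv$ lies on a chordless cycle of length at least four. Consequently, for each fixed $\delta>-1$, the identity $I_G(\delta,D)=I^{\rm R}_G(\delta,D)$ holds for all $D$ if and only if $G$ is chordal.
\end{thm}

\begin{proof}
Let $A=\{u,v\}$ and $B=V\setminus A$, and let $\Delta$ be the $A\times A$ block of $D_t$. Let $B_u$ and $B_v$ be the sets of neighbors of $u$ and of $v$ in $B$, and put $T=B_u\cap B_v$ and $s=|T|$.

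Since $D_t^{-1}\in\Sy^p(G)$, the matrix $D_t$ is its own completion. The quadratic form with matrix $H(D_t)$ is
\[
\tfrac12\tr(K_{AA}\Delta K_{AA}\Delta)+\sum_{i\in B}K_{iA}\,\Delta\,K_{Ai}+\tfrac12\tr(K_{BB}^2),
\]
and its summands involve disjoint sets of variables. Relative to $t=0$, the determinant of the first summand is multiplied by $|\Delta|^3=(1-t^2)^3$. That of the summand for $i\in B$ is multiplied by $1-t^2$ if $i\in T$, and is otherwise unchanged. Hence
\begin{equation}
\label{eq:RDt}
I^{\rm R}_G(\delta,D_t)=I_G(\delta,\Id_p)\,(1-t^2)^{-\delta-(3+s)/2}.
\end{equation}

To find the true value, let $K$ have density proportional to $|K|^\delta e^{-\tr(K)}$ on $\Sy^p_{\succ0}(G)$. Then $I_G(\delta,D_t)/I_G(\delta,\Id_p)=\Ex\exp(-2tk_{uv})$. Put
\[
S=K_{AA}-K_{AB}K_{BB}^{-1}K_{BA},\qquad z_u=K_{BB}^{-1/2}K_{Bu},\qquad z_v=K_{BB}^{-1/2}K_{Bv}.
\]
The matrix $S$ ranges freely over $\Sy^2_{\succ0}$. The vectors $z_u$ and $z_v$ range over the spaces $\mathcal U$ and $\mathcal V$ spanned by the columns of $K_{BB}^{-1/2}$ with indices in $B_u$ and in $B_v$, respectively. We have $|K|=|S|\,|K_{BB}|$ and
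\[
\tr(K)=\tr(S)+\tr(K_{BB})+z_u^Tz_u+z_v^Tz_v,\qquad k_{uv}=S_{uv}+z_u^Tz_v.
\]
So $S$ is a Wishart matrix independent of the other variables, and $\Ex\exp(-2tS_{uv})=(1-t^2)^{-\delta-3/2}$. Given $K_{BB}$, the vectors $z_u$ and $z_v$ are independent, with densities proportional to $\exp(-z^Tz)$ on $\mathcal U$ and $\mathcal V$.

Let $\theta_1\le\theta_2\le\cdots$ be the principal angles between $\mathcal U$ and $\mathcal V$. Integration in bases of principal vectors gives
\[
\Ex\big[\exp(-2tz_u^Tz_v)\mid K_{BB}\big]=\prod_j(1-t^2\cos^2\theta_j)^{-1/2}.
\]
The space $\mathcal U\cap\mathcal V$ is spanned by the columns with indices in $T$, so exactly $s$ of the angles vanish. Comparing with \eqref{eq:RDt}, we obtain
\begin{equation}
\label{eq:angles}
\frac{I_G(\delta,D_t)}{I^{\rm R}_G(\delta,D_t)}=\Ex\prod_{j>s}(1-t^2\cos^2\theta_j)^{-1/2}\ge1.
\end{equation}

Now suppose that $u,i,\dots,j,v$ is a chordless cycle of length at least four, and put $B'=B\setminus T$. No vertex of the cycle lies in $T$. Hence $i\in B_u\setminus T$ and $j\in B_v\setminus T$, and these two vertices are joined by a path inside $B'$. Project the columns of $K_{BB}^{-1/2}$ with indices in $B'$ onto the orthogonal complement of $\mathcal U\cap\mathcal V$. The Gram matrix of the projections is the Schur complement of the $T\times T$ block in $K_{BB}^{-1}$, which is $(K_{B'B'})^{-1}$. If the product in \eqref{eq:angles} equals $1$, then all nonzero principal angles are right angles, and so the $(i,j)$ entry of $(K_{B'B'})^{-1}$ vanishes.

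However, this entry is positive when $K_{BB}$ is the identity minus a small positive multiple of the adjacency matrix of the graph $G_B$ induced on $B$, as the Neumann series shows. It is then positive on a nonempty open subset of $\Sy^{p-2}_{\succ0}(G_B)$. The density of $K_{BB}$ is positive throughout that cone, so the inequality in \eqref{eq:angles} is strict. Every non-chordal graph contains such a cycle, and the chordal case is the result of \cite{Roverato} quoted above.
\end{proof}

\begin{example}
For the four-cycle there is a single angle. Its squared cosine is $r^2$, where $r=k_{ij}/(k_{ii}k_{jj})^{1/2}$. After $z_u$ and $z_v$ are integrated out, $r$ has density proportional to $(1-r^2)^{\delta+1}$. The ratio in \eqref{eq:angles} is therefore ${}_2F_1(\frac12,\frac12;\delta+\frac52;t^2)$.
\end{example}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} gives the $G$-Wishart normalizing constant of every graph as a convergent series of explicit nonnegative terms, with two-sided error bounds. One sequence of coefficients serves for all values of $\delta$. The only step that is not a finite computation in closed form is the completion $\hD$. Some such step is inherent in the problem, since the theorem implies that $(I_G(\delta,D)/I_G(\delta,\Id_p))^{1/\delta}$ tends to $|\hD|^{-1}$ as $\delta\to\infty$.

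The zero pattern played a role only through Proposition~\ref{prop:range}. For $\delta\ge0$ the integral over $\Omega$ is finite in any case. So \eqref{eq:main}, \eqref{eq:err2} and \eqref{eq:err3} remain valid for $\delta\ge0$ when $\Sy^p(G)$ is replaced by any subspace of $\Sy^p$ of dimension $N\ge2$ that contains a positive definite matrix. One takes the $J_\alpha$ to be a basis of that subspace, and $\hD^{-1}$ to be the maximizer of $\log|K|-\tr(KD)$ over its positive definite elements. This covers all colored graphical models with equality constraints on $K$, for a subclass of which product formulas are given in \cite{CGIK}. Similarly, the case $\delta=0$ of Theorem~\ref{thm:slice} is an exact series for the volume of a bounded spectrahedron, expanded about the analytic center that is used for approximation in \cite{DLR}.

The series is not a fast method in every regime. For fixed $\delta$ it converges in general only at a polynomial rate, and the cost of the $n$th coefficient grows like $N^{O(n)}$. For large graphs and small $\delta$, Monte Carlo methods such as those of \cite{WMK1} should remain preferable. For large $\delta$, the threshold of order $N^2$ in our bounds is the one known for high-dimensional Laplace expansions \cite{Katsevich}, and expansions of the logarithm to a fixed order reach further \cite{KK}. Those expansions are asymptotic, whereas \eqref{eq:main} determines the constant at each fixed $\delta$. It would be useful to have a convergent expansion of $\log I_G(\delta,D)$ whose accuracy is governed by the vertex degrees rather than by $N$. It would also be useful to accelerate \eqref{eq:main} by exploiting the moment representation \eqref{eq:moments}.

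\end{document}
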